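\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Norm}{\operatorname{N}}

\title{A Carry-Free Proof of the Shi--Dong Bound for Colorings Without Symmetrically Colored Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-term arithmetic progression ($k$-AP) is \emph{symmetrically colored} when its sequence of colors is a palindrome. For even $k\ge4$ and primes $p>k$, Shi and Dong colored $\Z/p^{k^2/4}\Z$ with $(k-1)^{k^2/4-1}p$ colors so that no nontrivial $k$-AP has this property. We prove the same theorem, with the same constant, using a different coloring that needs no analysis of carries. We keep their sum of field norms, but label base-$p$ digits by their residues modulo $k-1$ instead of by intervals. Once the two endpoints of a progression have the same labels, the digits of all its terms are given by linear interpolation. The resulting proof has no case analysis and no induction.
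\end{abstract}

\section{Introduction}

Let $k\ge4$ be even and let $c$ be a coloring of an interval or a cyclic group. A $k$-term arithmetic progression ($k$-AP) with first term $a$ and difference $d$ is \emph{nontrivial} when $d\ne0$. It is \emph{symmetrically colored} when
\[
    c(a+id)=c\bigl(a+(k-1-i)d\bigr)\qquad(i=0,1,\ldots,k-1)\;.
\]
Deng, Tidor, and Zhao~\cite[Conjectures~1.6 and~1.14]{DTZ} conjectured that $N^{o(1)}$ colors are enough to avoid all nontrivial progressions of this kind in $[N]$. They obtained the exponent $\log_{22}3$ for $k=4$ and the exponent $2/k$ in general. Shi and Dong~\cite[Theorem~1.1]{SD} reached the exponent $4/k^2$ through the following result.

\begin{theorem}[Shi--Dong]\label{thm:main}
Let $k\ge4$ be even and let $p>k$ be prime. Then $\Z/p^{k^2/4}\Z$ can be colored with $(k-1)^{k^2/4-1}p$ colors so that every symmetrically colored $k$-AP is trivial.
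\end{theorem}

In particular, $27p$ colors suffice for $4$-APs in $\Z/p^4\Z$. From Theorem~\ref{thm:main}, Shi and Dong deduce the bound $N^{1/4+o(1)}$ in Erd\H{o}s Problem~160, progress on Ruzsa's question about Fourier-uniform sets, and counterexamples to a conjecture of Gowers; see~\cite[Sections~5 and~6]{SD}.

This note gives a simpler proof of Theorem~\ref{thm:main}. The proof in~\cite{SD}, the only earlier one we know of, has two parts.

The first part turns a symmetrically colored progression into a progression of digit vectors. Each digit is labeled by one of $k-1$ intervals, and the carries are then shown to agree. This takes a case distinction on the step size, a reversal of the progression, an induction outward from the middle pair of terms, and a second induction over the digit positions~\cite[Lemmas~2.1 and~2.2]{SD}. We remove all four steps by labeling digits with residues modulo $k-1$. The two endpoints then determine every intermediate digit by an explicit formula, and carries never enter the argument.

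The second part excludes progressions of vectors by means of a sum of field norms. We use the same function and claim no novelty for this part. Reading off its degree along a line, as F\"uhrer and Taranchuk~\cite[Section~2]{FT} do for a related function, replaces the remaining induction, in~\cite[Lemma~4.1]{SD}. Both parts are proved in full below, using only textbook facts about finite fields.

\section{From congruent endpoints to digitwise progressions}

Throughout, $k$ and $p$ are as in Theorem~\ref{thm:main}, and $L:=k^2/4$. Every integer $n$ has a unique expansion
\begin{equation}\label{eq:digits}
    n=\sum_{j=0}^{L-1}x_j(n)p^j\;,\qquad
    x_0(n),\ldots,x_{L-2}(n)\in\{0,\ldots,p-1\}\;,\quad x_{L-1}(n)\in\Z\;.
\end{equation}
Note that the top digit is unrestricted. Put $\mathbf x(n):=(x_0(n),\ldots,x_{L-1}(n))\in\Z^L$. Adding $p^L$ to $n$ adds $p$ to the top digit and fixes the others, so
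\begin{equation}\label{eq:period}
    n\equiv n'\pmod{p^L}
    \quad\Longleftrightarrow\quad
    \mathbf x(n)\equiv\mathbf x(n')\pmod p\;.
\end{equation}

If two lattice points are congruent modulo $m$, then the points dividing the segment between them into $m$ equal parts are lattice points too. This is a classical observation (see, for example,~\cite{Rab}), best known as the parity argument for midpoints. We apply it to digit vectors.

\begin{lemma}[interpolation]\label{lem:interpolation}
Let $m$ be a positive integer not divisible by $p$, and let $a,d\in\Z$ satisfy
\[
    x_j(a)\equiv x_j(a+md)\pmod m\qquad(j=0,\ldots,L-2)\;.
\]
Then $\mathbf h:=\bigl(\mathbf x(a+md)-\mathbf x(a)\bigr)/m$ lies in $\Z^L$, and
\[
    \mathbf x(a+id)=\mathbf x(a)+i\mathbf h\qquad(i=0,1,\ldots,m)\;.
\]
\end{lemma}

\begin{proof}
We have $\sum_jh_jp^j=d$, and $h_0,\ldots,h_{L-2}$ are integers by hypothesis. Hence $p^{L-1}h_{L-1}$ is an integer. So is $mh_{L-1}$, and coprimality gives $h_{L-1}\in\Z$.

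Thus $\mathbf x(a)+i\mathbf h$ is an integer vector representing $a+id$ in base $p$. It lies on the segment from $\mathbf x(a)$ to $\mathbf x(a+md)$, so its first $L-1$ entries lie in $[0,p-1]$. By the uniqueness of~\eqref{eq:digits}, it equals $\mathbf x(a+id)$.
\end{proof}

\section{The sum of norms along a line}

Since $L=1+3+\cdots+(k-1)$, we may identify $\F_p^L$, as a vector space over $\F_p$, with $\F_p\times\F_{p^3}\times\cdots\times\F_{p^{k-1}}$. Let $\Norm_r(z):=\prod_{j=0}^{r-1}z^{p^j}$ be the norm from $\F_{p^r}$ to $\F_p$, and define $Q\colon\F_p^L\to\F_p$ by
\[
    Q(z_1,z_3,\ldots,z_{k-1}):=\Norm_1(z_1)+\Norm_3(z_3)+\cdots+\Norm_{k-1}(z_{k-1})\;.
\]
F\"uhrer and Taranchuk~\cite{FT}, building on Lin and Wolf~\cite{LW}, used sums of norms of distinct degrees to construct line-evasive sets. The restriction to odd degrees comes from~\cite{SD}, as does the comparison of a polynomial with its reflection in the next section.

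\begin{lemma}[odd degree]\label{lem:degree}
Let $\mathbf u,\mathbf v\in\F_p^L$ with $\mathbf v\ne0$. Then the function $t\mapsto Q(\mathbf u+t\mathbf v)$ on $\F_p$ is given by a polynomial over $\F_p$ of odd degree less than $k$.
\end{lemma}

\begin{proof}
For $t\in\F_p$ we have
\[
    \Norm_r(u_r+tv_r)=\prod_{j=0}^{r-1}\bigl(u_r^{p^j}+t\,v_r^{p^j}\bigr)\;.
\]
As a polynomial in $t$, the right side has coefficients in $\F_p$, because the Frobenius map permutes its factors. It is constant if $v_r=0$ and has degree exactly $r$ otherwise. The degree of the sum is therefore the largest $r\in\{1,3,\ldots,k-1\}$ with $v_r\ne0$.
\end{proof}

\section{The residue and norm construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $m:=k-1$ and give $n\in\Z$ the color
\begin{equation}\label{eq:color}
    c(n):=\Bigl(x_0(n)\bmod m,\ \ldots,\ x_{L-2}(n)\bmod m,\ Q\bigl(\mathbf x(n)\bmod p\bigr)\Bigr)\;.
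\end{equation}
Then $c(n+p^L)=c(n)$, so $c$ is a coloring of $\Z/p^L\Z$ with at most $m^{L-1}p$ colors.

Assume that $a,a+d,\ldots,a+md$ is symmetrically colored, where $a,d\in\Z$ and $p^L\nmid d$. Its endpoints have the same color, so Lemma~\ref{lem:interpolation} gives $\mathbf x(a+id)=\mathbf x(a)+i\mathbf h$ for $0\le i\le m$. By~\eqref{eq:period}, the vector $\mathbf h=\mathbf x(a+d)-\mathbf x(a)$ is nonzero modulo $p$. By Lemma~\ref{lem:degree}, the last entry of $c(a+id)$ is then $g(i)$, where $g\in\F_p[t]$ has odd degree less than $k$.

Since $\deg g$ and $p$ are odd, the polynomial
\[
    g(t)-g(m-t)
\]
has the same degree as $g$, with twice the leading coefficient. But the symmetry of the colors makes it vanish at the $k$ distinct points $0,1,\ldots,m$ of $\F_p$. This is a contradiction.
\end{proof}

\begin{remark}
The change of coloring is what allows us to look only at the endpoints. With the interval labels $\lfloor(k-1)x/p\rfloor$ of~\cite{SD}, take $k=4$, $p=7$, and the progression $0,5,10,15$. Every digit of the two endpoints has label $0$, yet the digits $x_1$ of the four terms are $0,0,1,2$, which is not a progression modulo $7$.
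\end{remark}

\begin{remark}
The same proof covers the general symmetric patterns of~\cite[Section~1.3]{DTZ}. Let $0=a_1<\cdots<a_k=m$ be integers with $a_i+a_{k+1-i}=m$ for all $i$, and let $p>m$ be prime. With this value of $m$, formula~\eqref{eq:color} colors $\Z/p^L\Z$ with at most $m^{L-1}p$ colors, and no sequence $a+a_1d,\ldots,a+a_kd$ with $d\neq0$ has palindromic colors. The only change is that the $k$ roots of $g(t)-g(m-t)$ are now $a_1,\ldots,a_k$.
\end{remark}

The bound for intervals follows as in~\cite[Corollary~4.3]{SD}.

\begin{corollary}
Let $k\ge4$ be even and $N\ge k^{k^2/4}$. Then $[N]$ can be colored with at most $2(k-1)^{k^2/4-1}N^{4/k^2}$ colors so that every symmetrically colored $k$-AP is trivial.
\end{corollary}

\begin{proof}
Bertrand's postulate supplies a prime $p$ with $k\le N^{1/L}<p\le2N^{1/L}$. Since $p^L>N$, a nontrivial progression in $[N]$ stays nontrivial modulo $p^L$, so Theorem~\ref{thm:main} applies.
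\end{proof}

\end{document}
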